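# Characterizations of polar and coisotropic symplectic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geatti and Gorodski proved that polar symplectic representations are coisotropic. We replace polarity by a weaker condition that is necessary and sufficient, and extend their theorem to affine Hamiltonian varieties. We also prove a converse: a coisotropic representation is polar exactly when its moment map preserves closed orbits. Finally, we show that every representation with finitely many nilpotent orbits is polar.

## 1. Introduction

Let $G$ be a connected complex reductive group. A point of an affine $G$-variety is *semisimple* if its orbit is closed. A representation $V$ is *polar* [DK] if, for some semisimple $v$, the space $\{x:\mathfrak gx\subset\mathfrak gv\}$ has the largest possible dimension, $\dim V/\!/G$. This space is then called a *Cartan subspace*. For disconnected groups, polarity refers to the identity component.

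A *Hamiltonian variety* is a smooth irreducible affine symplectic $G$-variety $(X,\omega)$ with an equivariant moment map $\mu:X\to\mathfrak g^*\cong\mathfrak g$. For a symplectic representation, $(\mu(v),\xi)=\frac12\omega(\xi v,v)$. The *corank* $\operatorname{cork}X$ is the rank of $\omega$ on $(\mathfrak gx)^\omega$ for generic $x$, and $X$ is *coisotropic* if its corank is zero. A symplectic representation is *saturated* if the image of $\mathfrak g$ contains its centralizer in $\mathfrak{sp}(V)$. We consider the property

**(S)** $\mu$ sends semisimple points to semisimple elements.

### Previous results

Knop [K1, K2] developed the theory of coisotropic representations and classified them. Losev [Lo] developed the local theory of Hamiltonian varieties. For polar representations, the best results I know are those of Geatti and Gorodski [GG]:

- A polar symplectic representation with $V^G=0$ is coisotropic.
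- The saturated polar symplectic representations are classified, and they satisfy (S).

A representation is *visible* if it has finitely many nilpotent orbits. Vinberg's $\theta$-representations are visible and polar. For irreducible representations, the two properties can be compared using the classifications in [Kac, Li]. Bulois [Bu] proved that visible representations of tori are polar. In general the two properties have been imposed as separate hypotheses, for example in [BLLT].

### New results

By *strata* we mean the connected components of the Luna strata of $X/\!/G$, which are defined by the conjugacy class of the stabilizer of the closed orbit. Let $\ell(X)$ be the greatest length $\ell$ of a chain of strata $\overline{Y_0}\subsetneq\dots\subsetneq\overline{Y_\ell}$, and put
$$\delta(X)=\dim X/\!/G-\ell(X).$$
This number does not involve $\omega$.

**Theorem A.**

1. Every Hamiltonian variety satisfies $\operatorname{cork}X\le2\delta(X)$.
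2. Every symplectic representation satisfies $\delta(V)\le\operatorname{cork}V\le2\delta(V)$. In particular, $V$ is coisotropic if and only if $\delta(V)=0$.
3. If the slice representation $N$ at one semisimple point $x$ of a Hamiltonian variety $X$ is polar, then $\operatorname{cork}X\le\dim N^{\mathfrak g_x}$. In particular, $X$ is coisotropic if $\dim N^{\mathfrak g_x}\le1$.

Theorem 1 of [GG] is the case $X=V$, $x=0$ of part 3. Both bounds in part 2 are sharp. Trivial representations attain the lower one. For $SL_2$ acting on $T^*\mathfrak{sl}_2$, the strata have dimensions $0,2,3$, so $\delta=1$, while the corank is $2$.

**Theorem B.**

1. For a symplectic representation $V$, the following are equivalent:
   - (a) $V$ is polar and $V^G=0$;
   - (b) $V$ is coisotropic and satisfies (S);
   - (c) $\mu$ sends nonzero semisimple vectors to nonzero semisimple elements.
2. Let $G\subset Sp(V)$, and let $T_0$ be a maximal torus of its centralizer in $Sp(V)$. Then $(G,V)$ satisfies (S) if and only if $(GT_0,V)$ is polar. In particular, a saturated representation is polar if and only if it satisfies (S).
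3. If a coisotropic Hamiltonian variety satisfies (S), then all its slice representations are polar.

The implications from polarity to (S) are deduced from [GG]. The implications towards polarity are the new content, and use no classification.

**Theorem C.** Every visible representation, symplectic or not, is polar. Hence a visible symplectic representation with $V^G=0$ is coisotropic and satisfies (S).

## 2. Tools

Quotient maps are denoted by $\pi$. Fix a maximal compact subgroup $K$, and let $\xi\mapsto\xi^*$ be the antilinear involution of $\mathfrak g$ equal to $-1$ on $\mathfrak k$. Call $\xi$ *Hermitian* if $\xi=\xi^*$. We use an invariant form $(\,,)$ on $\mathfrak g$ that is positive definite on Hermitian elements.

Give a representation $V$ a $K$-invariant Hermitian product $h$, linear in the first variable. A vector $v$ is *minimal* if $h(\mathfrak gv,v)=0$. By the Kempf–Ness theorem, an orbit is closed if and only if it contains a minimal vector. For minimal $v$, the stabilizer is self-adjoint and the slice is $N_v=(\mathfrak gv)^\perp$.

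We use the following standard results of Luna; see [PV, §6].

- For smooth affine $X$, a saturated neighbourhood of a closed orbit $G/H$ is modelled on $G\times^HN$, where $N$ is the slice. The strata are smooth and finite in number, and their closures are unions of strata.
- Semisimple points over the open stratum are called *principal*. At such a point, $N=N^H\oplus U$, with $\dim N^H=\dim X/\!/G$ and $\mathbb C[U]^{H^\circ}=\mathbb C$.
- For reductive $F\subset G$, a point of $X^F$ is semisimple for $G$ if and only if it is so for $N_G(F)$. The map $X^F/\!/N_G(F)\to X/\!/G$ is finite.

Let $H$ be the stabilizer of a principal minimal vector of $V$. The *reduction* of $(G,V)$ is the action of $G'=(N_G(H)/H)^\circ$ on $V'=V^H$. Its generic orbits are closed with trivial stabilizer, and $\dim V'/\!/G'=\dim V/\!/G$. We identify $\mathfrak g'$ with $(\mathfrak h^\perp)^H$.

For $v\in V'$, the functional $\xi\mapsto h(\xi v,v)$ is $H$-invariant and vanishes on $\mathfrak h$. So $v$ is $G'$-minimal if and only if it is $G$-minimal. Likewise, in the symplectic case $\mu|_{V'}$ is the moment map of $G'$.

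We also need the Motzkin–Taussky theorem ([MT]; [Ka, Ch. II, Thm. 2.6]).

**(MT)** Let $A,B$ be complex matrices such that $A+tB$ is diagonalizable for all $t\in\mathbb C$. Then its eigenvalues have the form $a_i+tb_i$, where the $a_i$ and $b_i$ are the eigenvalues of $A$ and $B$. If $B$ is also diagonalizable, then $AB=BA$.

By [DK, Lemma 2.1], a Cartan subspace consists of minimal vectors for suitable $K$ and $h$. We need the converse, including the case where generic orbits are not closed.

**Lemma 1.** Let $c\subset V$ be a subspace of minimal vectors with $\dim c=\dim V/\!/G$. Then $\mathfrak g_yc=0$ and $\mathfrak gy=\mathfrak gc$ for generic $y\in c$. In particular, $V$ is polar.

*Proof.* Polarization gives $h(\mathfrak gc,c)=0$. Since $c$ meets the null cone only in $0$, the map $c\to V/\!/G$ is finite and surjective. So a generic $y\in c$ is principal.

For principal $y\in c$, put $H=G_y$. Then $c\subset N_y=N_y^H\oplus U$. The $U$-component of a vector of $c$ is $H$-minimal, hence zero. Thus $c=N_y^H$, and $H$ is the pointwise stabilizer of $c$.

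Choose a basis $\xi_1,\dots,\xi_n$ of $\mathfrak g/\mathfrak h$, and put $p(x)=\xi_1x\wedge\dots\wedge\xi_nx$ for $x\in c$. Suppose $p(x)\ne0$. The form
$$B(\xi,\eta)=h(\xi\eta x,y)=h(\eta x,\xi^*y)$$
on $\mathfrak g/\mathfrak h$ is symmetric and $H$-invariant. The map $\eta\mapsto\eta x$ embeds $\ker B$ in $N_y\cap c^\perp=U$.

A module is orthogonal if and only if it is self-dual and its symplectic irreducible constituents have even multiplicity. Both $\mathfrak g/\mathfrak h$ and its quotient by $\ker B$ are orthogonal, so $\ker B$ is orthogonal. Since $U$ has no nonzero quadratic invariant, $\ker B=0$. Hence $h(p(x),p(y))\ne0$.

Thus, for principal $y$, the degree $n$ polynomial $q_y=h(p(\cdot),p(y))$ vanishes only within the fixed proper subvariety $\{p=0\}$. Up to scalars there are finitely many such polynomials. Moreover, $q_y$ determines $p(y)$, which lies in the span of $p(c)$. So $\mathfrak gy$ takes finitely many values, and by irreducibility it is constant. ∎

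## 3. Proof of Theorem A

Let $f_i$ generate $\mathbb C[X]^G$. For a stratum $Y$ with stabilizer $H$, let $2\kappa(Y)$ be the maximal rank on $\overline Y$ of the matrix of Poisson brackets $(\{f_i,f_j\})$. Put $d(Y)=\operatorname{rk}N_G(H)/H$. This is the largest dimension of a torus centralizing $H$ and meeting it in a finite group.

If $Y'\subset\overline Y$, then $H$ is conjugate to a subgroup of the stabilizer of $Y'$. Therefore
$$\kappa(Y')\le\kappa(Y),\qquad d(Y')\le d(Y).\tag{1}$$

The next lemma is a form of the standard relation between defect and corank; compare [Lo].

**Lemma 2.**

1. $\dim Y=d(Y)+2\kappa(Y)$.
2. For the open stratum, $2\kappa(Y)=\operatorname{cork}X$.
3. If $X$ is coisotropic, then $\pi$ is constant along any connected holomorphic curve of semisimple points with constant stabilizer and constant moment.

*Proof.* Let $M$ be the set of semisimple points over $Y$ with stabilizer exactly $H$. It is open in the symplectic manifold $X^H$. The group $\Gamma=N_G(H)/H$ acts freely on $M$, with quotient $Y$. The $(\mathfrak h^\perp)^H$-component $\mu'$ of $\mu|_M$ is a moment map for this action, and is a submersion by freeness.

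Hamiltonian fields of invariants are tangent to $X^H$. At $x\in M$ they therefore span
$$(T_x\Gamma x)^\omega=\ker d_x\mu'\subset T_xM,\tag{2}$$
which has dimension $\dim Y$. The radical of $\omega$ on this space is $\operatorname{Lie}(\Gamma_{\mu'(x)})x$, of generic dimension $\operatorname{rk}\Gamma$. This proves 1.

For 2 we argue as in [GG, §3]. At a principal point, $T_xX$ and $\mathfrak g/\mathfrak h$ are self-dual, so $U$ is self-dual. A nonconstant $H^\circ$-semi-invariant on $U$ would have a partner of opposite weight, and their product would be a nonconstant invariant. So there are none, and Rosenlicht's theorem gives a dense $H^\circ$-orbit in $U$. Generic orbits in $X$ thus have codimension $\dim X/\!/G$. Hence $(\mathfrak gx)^\omega$ is generically spanned by Hamiltonian fields of invariants, proving 2.

In 3, all invariants Poisson commute by 2. The tangent vectors of the curve lie in the space (2), so they annihilate every invariant. ∎

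**Proof of A(1).** By (1) and Lemma 2, the nonnegative integer $d+\kappa$ increases strictly along a chain. Its value on the open stratum is $\dim X/\!/G-\frac12\operatorname{cork}X$, which therefore bounds $\ell(X)$. ∎

**Proof of A(2).** Let $H$ be a principal stabilizer. It suffices to show that $\ell(V)\ge\operatorname{rk}G-\operatorname{rk}H$. Indeed, the right side is at least the value of $d$ on the open stratum, which is $\dim V/\!/G-\operatorname{cork}V$.

We use a coarse form of Knop's reduction [K2]. We claim that every self-dual $V$ has semisimple vectors $v_0=0,\dots,v_m$ such that the algebras $\mathfrak g_{v_i}$ decrease strictly, their ranks drop by at most one at each step, and $\mathfrak g_{v_m}$ is conjugate to $\mathfrak h$.

We induct on $\dim G$. We may discard $V^G$. If $V$ then has only constant invariants, take $m=0$.

Otherwise, we find a nonzero minimal vector $v$ fixed by a torus of dimension at least $\operatorname{rk}G-1$. A vector of weight zero will do, if there is one. If $w_\pm$ are unit vectors of weights $\pm\lambda\ne0$, then $w_++w_-$ will do provided that $h(\mathfrak gw_+,w_-)=0$. This can be arranged unless $2\lambda$ is a root and $\lambda$ has multiplicity one. If every weight were of this last kind, $V$ would be a sum of standard representations of distinct symplectic simple factors. It would then have a dense orbit, which we have excluded.

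The slice $(G_v^\circ,N_v)$ is self-dual, so induction applies to it. For semisimple $s\in N_v$ and small $t\ne0$, the vector $v+ts$ is semisimple with stabilizer $(G_v)_s$. This proves the claim.

The sets $\pi(V^{\mathfrak g_{v_i}})$ are closed irreducible unions of strata, hence closures of strata. They increase strictly, since the largest closed orbit over the $i$-th has dimension $\dim Gv_i$. So $\ell(V)\ge m\ge\operatorname{rk}G-\operatorname{rk}H$. ∎

**Proof of A(3).** Put $H=G_x$. Let $c\subset N$ be a Cartan subspace of minimal vectors, and let $y\in c$ be generic. We first recover the decomposition of [DK, Thm. 2.12].

For $z\in c$, Lemma 1 shows that $A_z(\xi y)=\xi z$ defines an endomorphism of $\mathfrak hc$. It is linear in $z$, and $A_y=1$. Its kernel $\mathfrak h_zy$ lies in the slice at $z$, and so is orthogonal to its image $\mathfrak hz$. Applying this to every $z-ty$ shows that $A_z$ is diagonalizable. By (MT), the $A_z$ are simultaneously diagonalizable. Their eigenvalues are linear forms $\alpha_j$, and
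$$\dim\mathfrak hz=\#\{j:\alpha_j(z)\ne0\}.$$

Intersecting the hyperplanes $\ker\alpha_j$ gives a flag $c_0\subset\dots\subset c_m=c$ with one-dimensional steps and $c_0\subset N^{\mathfrak h}$. The generic orbit dimension increases strictly along this flag.

Identify the analytic germs of $N/\!/H$ at $\pi(0)$ and of $X/\!/G$ at $\pi(x)$. Let $Y_i$ be the stratum containing the images of generic small points of $c_i$. Then $\overline{Y_i}\subsetneq\overline{Y_{i+1}}$, $\dim Y_i\ge\dim c_i$, and $\dim Y_m=\dim c$. Hence $\dim Y_i=\dim c_i$ for all $i$.

By (1) and Lemma 2, $\kappa$ cannot change when the dimension increases by one. Therefore
$$\operatorname{cork}X=2\kappa(Y_0)\le\dim c_0\le\dim N^{\mathfrak h}.$$
The last assertion follows because the corank is even. ∎

## 4. The converse for representations

For symplectic $V$, choose $h$ so that $\omega(u,v)=h(u,\epsilon v)$, where $\epsilon$ is an antilinear $K$-equivariant isometry with $\epsilon^2=-1$ [GG, §2]. Let $\mu(x,y)$ be the symmetric bilinear map defined by $(\mu(x,y),\xi)=\frac12\omega(\xi x,y)$. Then
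$$\mu(\epsilon x,\epsilon y)=-\mu(x,y)^*,$$
and $x$ is minimal if and only if $\mu(x,\epsilon x)=0$.

**Lemma 3.** If $V$ satisfies (S), then $[\mu(x),\mu(\epsilon x)]=0$ for every minimal $x$.

*Proof.* Put $A=\mu(x)$ and $y=ax+b\epsilon x$. Then
$$\mu(y)=a^2A-b^2A^*,\qquad \mu(y,\epsilon y)=-a\bar bA-\bar abA^*.$$

We claim that $y$ is semisimple when $|a|\ne|b|$. Otherwise, the Hilbert–Mumford criterion gives a Hermitian $\gamma\in\mathfrak g$ such that $y$ lies in the sum of its nonnegative eigenspaces and $\gamma y\ne0$. Then
$$\omega(\gamma y,y)=0,\qquad h(\gamma y,y)>0.$$
Put $t=(A,\gamma)$. The equality says $a^2t=b^2\bar t$, so $t=0$. Thus $(\mu(y,\epsilon y),\gamma)=0$, contradicting the inequality.

By (S), $a^2A-b^2A^*$ is semisimple when $|a|\ne|b|$. When $|a|=|b|$, it is a scalar multiple of a Hermitian element, so it is again semisimple. Now (MT) gives $[A,A^*]=0$. ∎

**Proposition 4.** Suppose that $V$ satisfies (S), and that its generic orbits are closed with trivial stabilizer. Then there are a self-adjoint maximal torus $T$ and an $\epsilon$-stable faithful $T$-submodule $E\subset V$ such that
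$$\mu(E,E)\subset\mathfrak t,\qquad \dim E=\dim V/\!/G+\dim T.$$

*Proof.* Let $V_0$ be the set of principal vectors with regular semisimple moment. It is open and stable under $G$ and $\epsilon$. It is nonempty because $\mu$ is a submersion at principal vectors.

The spaces $P_x=\{y:\mu(x,y)=0\}$ form a vector bundle over $V_0$. Its Zariski open subset where $y\in V_0$ is a connected complex manifold with the antiholomorphic involution $(x,y)\mapsto(-\epsilon y,\epsilon x)$. The fixed points are the pairs $(x,\epsilon x)$ with $x\in V_0$ minimal. They form a nonempty totally real submanifold of maximal dimension. By Lemma 3, $[\mu(x),\mu(y)]$ vanishes there, so it vanishes identically:
$$[\mu(x),\mu(P_x)]=0\qquad(x\in V_0).\tag{3}$$

Fix a minimal $v\in V_0$, and let $\mathfrak t$ be the centralizer of $\mu(v)$. It contains $\mu(v)^*$, so it is self-adjoint. For $x\in V_0$, the space
$$E_x=\{u:\mu(x,u)\in\mathfrak t\}$$
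has dimension $e=\dim V-\dim G+\dim T$.

Let $y\in P_v\cap V_0$. Applying (3) first to $v$ and then to $y$ gives $\mu(P_v,P_v)\subset\mathfrak t$ and $\mu(P_y,P_y)\subset\mathfrak t$. Since $y\in P_v$ and $v\in P_y$, we obtain
$$P_v+P_y\subset E_v\cap E_y.$$
For $y=\epsilon v$, the left side has dimension at least $e$, because $\mathfrak tv\subset P_v$ and $P_{\epsilon v}=N_v$. By semicontinuity, the same holds for all $y\in P_v$ near $\epsilon v$. For these $y$,
$$E_y=E_v=P_v+\epsilon P_v=:E.$$

By linearity in $y$, we get $\mu(P_v,E)\subset\mathfrak t$. Applying $\epsilon$ gives $\mu(E,E)\subset\mathfrak t$. Since $\mu^{-1}(\mathfrak t)$ is smooth of dimension $e$ at $v$, the space $E$ is one of its irreducible components. Hence $E$ is $T$-stable. It is faithful because it contains $v$. ∎

**Proof of (b)⇒(c) in B(1).** Suppose that $v$ is semisimple and $\mu(v)=0$. By Lemma 2(3), $\pi(tv)$ is constant for $t\ne0$. Hence $v=0$. ∎

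**Proof of (c)⇒(a).** Clearly $V^G=0$. Condition (c) passes to the reduction $(G',V')$, to which we apply Proposition 4. Choose an orthonormal basis $w_j,\epsilon w_j$ of $E$, for $1\le j\le k$, with $T$-weights $\pm\lambda_j$. The $\lambda_j$ span $\mathfrak t^*$.

Let $c$ be the span of the vectors $w_j+\epsilon w_j$. For $u=\sum a_j(w_j+\epsilon w_j)$ we have $h(\mathfrak tu,u)=0$. Since $\mu(u,\epsilon u)\in\mathfrak t$, the vector $u$ is minimal. Also,
$$\mu(u)=-\sum a_j^2\lambda_j.$$
By (c), the $\lambda_j$ are linearly independent. Hence $k=\dim T$ and $\dim c=k=\dim V/\!/G$. Lemma 1 applies to $c\subset V$. ∎

The next two paragraphs are the only place where we use the structure results of [GG]. We may assume $G\subset Sp(V)$. Put $\hat G=GT_0$. This group is saturated, because the identity component of its centralizer is $T_0$.

**Proof of "if" in B(2).** Suppose that $(\hat G,V)$ is polar. By [GG, §6, Prop. 14], there are unit weight vectors $w_j$ for a self-adjoint maximal torus $\hat T$, with linearly independent weights, such that the $w_j-\epsilon w_j$ span a Cartan subspace $c$ with $\mu_{\hat G}(c)\subset\hat{\mathfrak t}$. Thus $E=\overline{\hat Tc}$ is the span of all $w_j$ and $\epsilon w_j$, and $\mu_G(E)\subset\mathfrak t$, where $T=\hat T\cap G$. As above, $T$-minimal vectors in $E$ are $G$-minimal, so the graded morphism $E/\!/T\to V/\!/G$ is finite. Its image is closed and $T_0$-stable, and maps onto $V/\!/\hat G$. It therefore contains all closed $T_0$-orbits of $V/\!/G$. These are dense, because $V\cong V^*$ makes the set of $T_0$-weights of the domain $\mathbb C[V]^G$ symmetric. So every closed $G$-orbit meets $E$, which gives (S). ∎

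**Proof of (a)⇒(b).** Coisotropy follows from A(3). By [GG, Prop. 8], $V$ remains polar for every connected group between $G$ and its normalizer, in particular for $\hat G$. The preceding paragraph gives (S). ∎

## 5. Saturated representations and Hamiltonian varieties

Let $X$ satisfy (S), and let $x$ be semisimple. Put
$$H=G_x,\qquad \sigma=\mu(x),\qquad L=G_\sigma,\qquad \mathfrak q=\mathfrak h^\perp\cap\mathfrak l.$$
Losev's symplectic slice theorem [Lo, §§2.1, 2.3] identifies a saturated analytic neighbourhood of $Gx$ with one of the zero section in $G\times^H(\mathfrak q\oplus W)$. Here $W$ is a symplectic $H$-module, the *symplectic slice*, and
$$\mu[1,\xi,w]=\sigma+\xi+\mu_H(w).$$
Since $\sigma$ is central in $\mathfrak l$, rescaling by $(t^2\xi,tw)$ gives:

**(∗)** If $(\xi,w)\in\mathfrak q\oplus W$ is $H$-semisimple, then $\xi+\mu_H(w)$ is semisimple.

Choose $K$ so that $H$ and $L$ are self-adjoint.

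**Lemma 5.** For generic Hermitian $\xi\in\mathfrak q$, the slice $c_{\mathfrak q}$ of $(H,\mathfrak q)$ at $\xi$ consists of minimal vectors and has dimension $\dim\mathfrak q/\!/H$. Moreover, $\mathfrak l_\xi=\mathfrak h_\xi\oplus c_{\mathfrak q}$, and $\mathfrak h+\mathfrak b=\mathfrak l$ for some Borel subalgebra $\mathfrak b\subset\mathfrak l$.

*Proof.* An element $u\in\mathfrak q$ is minimal if and only if $[u,u^*]\in\mathfrak q$. Hermitian elements are therefore minimal. They are Zariski dense, so generic orbits are closed. This gives the dimension of the $*$-stable space
$$c_{\mathfrak q}=\{\eta\in\mathfrak q:[\xi,\eta]\in\mathfrak q\}.$$

For Hermitian $\eta\in c_{\mathfrak q}$, all vectors $a\xi+b\eta$ are minimal. By (∗) and (MT), $[\xi,\eta]=0$. Thus $c_{\mathfrak q}\subset\mathfrak l_\xi$. The $\mathfrak q$-component of any element of $\mathfrak l_\xi$ lies in $c_{\mathfrak q}$, so $\mathfrak l_\xi=\mathfrak h_\xi\oplus c_{\mathfrak q}$.

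For $\xi'\in c_{\mathfrak q}$ near $\xi$ we have $\mathfrak l_{\xi'}\subset\mathfrak l_\xi$, with equality because $\xi$ is generic. Hence $c_{\mathfrak q}$ is central in $\mathfrak l_\xi$. Its elements are therefore minimal and semisimple.

Let $\mathfrak p\subset\mathfrak l$ be the sum of the nonnegative eigenspaces of $\operatorname{ad}\xi$. If $\zeta\in\mathfrak h$ and $[\xi,\zeta]\in\mathfrak p$, then $\zeta\in\mathfrak p$, and $([\xi,\zeta],\zeta^*)=0$ forces $[\xi,\zeta]=0$. As $\mathfrak q=c_{\mathfrak q}\oplus[\xi,\mathfrak h]$, we obtain $\mathfrak q\cap\mathfrak p=c_{\mathfrak q}$. So $\mathfrak q$ meets the nilradical $\mathfrak b^\perp$ of a Borel subalgebra $\mathfrak b\subset\mathfrak p$ trivially. This means $\mathfrak h+\mathfrak b=\mathfrak l$. ∎

**Proof of "only if" in B(2).** A $\hat G$-semisimple vector is $G$-semisimple, since $G$ is normal in $\hat G$. The two moment maps differ by a central component. So $\hat G$ inherits (S), and we may assume that $G$ is saturated. We verify (c).

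Let $x$ be semisimple with $\mu(x)=0$, so that $L=G$. By Lemma 5, a Borel subgroup has a dense orbit in $G/H$. Hence $\dim U^H\le1$ for every irreducible $G$-module $U$.

Decompose $V$ into irreducible symplectic summands and summands $U\oplus U^*$ with $U$ irreducible [K1, Thm. 2.1]. In a summand of the first kind, the $H$-fixed space is symplectic, hence zero.

Let $(u,u^*)$ be the component of $x$ in a summand of the second kind. By saturation, $G$ contains the torus acting by $(t,t^{-1})$ there and trivially elsewhere. So $\mu(x)=0$ gives $u^*(u)=0$. The spaces $U^H$ and $(U^*)^H$ are dual and have dimension at most one, so $u=0$ or $u^*=0$. The torus then contracts this component to zero. Since $Gx$ is closed, the component is zero. Thus $x=0$. ∎

**Proof of B(3).** By (∗), $(H^\circ,W)$ satisfies (S). If $w$ is semisimple and $\mu_H(w)=0$, Lemma 2(3) applied to the curve $[1,0,tw]$ gives $w=0$. So every symplectic slice of $X$ satisfies (c). By §4, $W$ contains a subspace $c_W$ of minimal vectors of dimension $\dim W/\!/H$.

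Take a small $\xi$ as in Lemma 5, and put $F=H_\xi^\circ$. At $[1,\xi,0]$, the ordinary slice is $c_{\mathfrak q}\oplus W$, and the centralizer of the moment is $\mathfrak f\oplus c_{\mathfrak q}$. The symplectic slice there is therefore isomorphic to $W$ as an $F$-module, hence also as a symplectic $F$-module [K1, Thm. 2.1]. Thus $(F,W)$ satisfies (c).

Suppose that a nonzero $F$-semisimple vector $w$ is $H$-nilpotent. Then $B=\mu_H(w)$ is nilpotent. All pairs $(\xi,tw)$ are $H$-semisimple, so (∗) shows that $\xi+tB$ is semisimple for every $t$. By (MT), its eigenvalues in a faithful representation are constant.

Their first derivatives at $t=0$ are the eigenvalues of the projection of $B$ to $\mathfrak l_\xi$. Since $B\perp c_{\mathfrak q}$, this projection is $\mu_F(w)$. So $\mu_F(w)$ is nilpotent, contradicting (c).

Consequently $W/\!/F\to W/\!/H$ is finite, and
$$\dim(\mathfrak q\oplus W)/\!/H=\dim c_{\mathfrak q}+\dim W/\!/F=\dim(c_{\mathfrak q}\oplus c_W).$$
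By Lemma 1, the slice $\mathfrak q\oplus W$ is polar. ∎

## 6. Proof of Theorem C

For reductive $F\subset G$ and $x\in V^F$, we have $(\mathfrak gx)^F=\mathfrak g^Fx$. Hence every $G$-orbit meets $V^F$ in finitely many $N_G(F)^\circ$-orbits. In particular, the reduction of a visible representation is visible.

We may therefore assume that generic orbits are closed with trivial stabilizer. By Lemma 1, it suffices to find a subspace of minimal vectors of dimension $r=\dim V/\!/G$.

The antilinear map $x\mapsto\bar x=h(\cdot,x)$ takes orbits to orbits, so $V^*$ satisfies the same assumptions. Put
$$Q_x=\{\phi\in V^*:\phi(\mathfrak gx)=0\},\qquad Q_\phi=\{x\in V:\phi(\mathfrak gx)=0\}.$$
At a principal point, each of these spaces has dimension $r$ and consists of the differentials of invariants at that point.

As in [BLLT], consider the closure $C$ of $\{(x,\phi):x\text{ principal},\ \phi\in Q_x\}$. It is irreducible. It contains $(v,\bar v)$ for principal minimal $v$, so it is also the closure of $\{(x,\phi):\phi\text{ principal},\ x\in Q_\phi\}$. The ring $R=\mathbb C[C]^G$ is a bigraded domain of dimension $2r$. Over the open stratum of either $V/\!/G$ or $V^*/\!/G$, its spectrum is a vector bundle of rank $r$.

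### Step 1. If $(x,\phi)\in C$ is semisimple and one component is nilpotent, that component is zero

By symmetry, it suffices to treat $\phi$. Let $f_1,\dots,f_r$ be a homogeneous system of parameters of $\mathbb C[V^*]^G$, of degrees $d_i$. Let $Z\subset\operatorname{Spec}R$ be their zero set. It contains the image $Z_0\cong V/\!/G$ of $V\times0$. We must show that $Z=Z_0$.

Consider the closed orbits over $Z$ with stabilizer conjugate to a given $F$, and put $\Gamma=N_G(F)/F$. The $G$-nilpotent elements of $(V^*)^F$ form finitely many $\Gamma$-orbits. They are defined by $r$ equations, so
$$\dim V^F-r\le\dim\Gamma.$$
The representatives $(x,\phi)$ with stabilizer $F$ lie in the conormal bundles of these orbits in $(V^*)^F$, each of dimension $\dim V^F$. The group $\Gamma$ acts freely on these representatives. Their image in $Z$ thus has dimension at most $\dim V^F-\dim\Gamma\le r$. Only finitely many classes of $F$ occur. By Krull's theorem, every component of $Z$ has dimension exactly $r$.

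Grade $R=\bigoplus R_a$ by degree in $x$. Put $P=\mathbb C[f_1,\dots,f_r]$, and let $m$ be the $P$-rank of $R_0=\mathbb C[V^*]^G$. Each $R_a$ is a finite $P$-module. By the vector bundle description, it has rank $m\binom{a+r-1}{a}$. Consequently
$$\sum_i(-1)^i\operatorname{Hilb}\bigl(\operatorname{Tor}_i^P(R,\mathbb C),t\bigr)=\frac m{(1-t)^r}.$$

These Tor modules are the Koszul homology modules of $f=(f_1,\dots,f_r)$, and are finite over $R/(f)$. For a finite graded $R/(f)$-module $M$, put $\deg M=\lim_{t\to1}(1-t)^r\operatorname{Hilb}(M,t)$. Serre's theorem [BH, §4.7] says that the Koszul Euler characteristic of a system of parameters of a local ring is its multiplicity $e$. By additivity of $\deg$,
$$m=\sum_{Z'}e(f;\mathcal O_{Z'})\deg\mathbb C[Z'].\tag{4}$$
Here $Z'$ runs over the components of $Z$, and $\mathcal O_{Z'}$ is the local ring of $\operatorname{Spec}R$ at the generic point of $Z'$. Every term is positive.

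Generically, $Z_0$ is the zero section of a rank $r$ vector bundle, on whose fibres $f_i$ is a form of degree $d_i$. Thus $e(f;\mathcal O_{Z_0})=\prod d_i$. Also $\deg\mathbb C[Z_0]=m/\prod d_i$, because $\mathbb C[V]^G$ and $\mathbb C[V^*]^G$ have the same Hilbert series. So $Z_0$ contributes all of (4), and $Z=Z_0$.

### Step 2. A bound in codimension one

Put $|\phi|=\max_i|f_i(\phi)|^{1/d_i}$. This function is continuous, $G$-invariant and homogeneous of degree one, and vanishes exactly on the null cone. Let $Y^\circ\subset V/\!/G$ be the union of the strata of codimension at most one.

We claim that every $y_0\in Y^\circ$ has an analytic neighbourhood $\Omega$ and a constant $b$ such that each principal orbit over $\Omega$ contains a point $x$ with
$$\|\phi\|\le b|\phi|\qquad\text{for all }\phi\in Q_x.\tag{5}$$

Let $x_0$ be minimal over $y_0$, with stabilizer $F$ and slice $N=N^F\oplus N'$. If $x_0$ is principal, then $F=1$ and we put $n=0$. Otherwise $\dim N'/\!/F=1$, and we choose a nonzero $F$-minimal $n\in N'$.

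The space $D=N^F\oplus\mathbb Cn$ has dimension $r$ and consists of $F$-minimal vectors. It maps finitely onto $N/\!/F$. Principal orbits approaching $y_0$ therefore have representatives $x\in x_0+D$ approaching $x_0$. For these representatives,
$$\mathfrak gx=\mathfrak f^\perp x\oplus\mathfrak fn\ \longrightarrow\ \mathfrak gx_0\oplus\mathfrak fn=D^\perp$$
in the Grassmannian. Hence $Q_x$ tends to $\bar D=\{\bar u:u\in D\}$.

For $\phi\in\bar D$, the pair $(x_0,\phi)$ thus lies in $C$. It is semisimple, because $Gx_0$ and $F\phi$ are closed. By Step 1, $|\phi|>0$ on the unit sphere of $\bar D$. Compactness gives (5) for $x$ near $x_0$.

### Step 3. A constant function

Fix a principal minimal $v$, and put $\phi=\bar v$, so that $Q_\phi=N_v$. Every pair in $C$ with a principal component is semisimple. By Step 1, the map $N_v\to V/\!/G$ is therefore finite, and so is $Q_x\to V^*/\!/G$ for principal $x$. In particular, $N_v\setminus\pi^{-1}(Y^\circ)$ has codimension at least two in $N_v$.

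Fix $w\in N_v$ and a principal $\eta\in V^*$. Consider
$$I=\{(x,\eta')\in N_v\times G\eta:\ x\text{ principal},\ \eta'\in Q_x\},\qquad u(x,\eta')=\eta'(w).$$
The projection $I\to N_v$ has finite fibres. We claim that $u$ is constant on each irreducible component of $I$ dominating $N_v$.

Write $w=df_\phi$ for some $f\in\mathbb C[V^*]^G$. Then $u=df_\phi(\eta')$ is the value of a $G$-invariant polynomial on the pair $(\phi,\eta')$. Both vectors lie in $Q_x$, and $|\phi|$ and $|\eta'|$ are fixed. Moving $x$ to a representative satisfying (5), we see that $u$ is bounded for $x$ near any point of $N_v\cap\pi^{-1}(Y^\circ)$.

On a dominating component, the coefficients of the minimal polynomial of $u$ over $\mathbb C(N_v)$ therefore have no poles in codimension one. So they are polynomials. They are also invariant under scaling of $x$, hence constant. This proves the claim.

### Step 4. Every $w\in N_v$ is minimal

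Put $\nu(\beta)=h(\beta w,w)$ for $\beta\in\mathfrak g$. Take $\eta=\bar v+s\bar w$, with $s\ne0$ small and real. Then $\eta$ is principal, $\eta\in Q_v$, and $\eta(\beta w)=s\nu(\beta)$.

The bilinear form $B_s(\alpha,\beta)=\eta(\alpha\beta v)$ on $\mathfrak g$ is symmetric. Its limit $B_0$ is positive definite on Hermitian elements, where $B_0(\alpha,\alpha)=\|\alpha v\|^2$. So $B_s$ is nondegenerate for small $s$.

By the implicit function theorem, the equations
$$\eta(\exp(-\gamma)\beta x)=0\qquad(\beta\in\mathfrak g)$$
have a holomorphic solution $\gamma(x)\in\mathfrak g$ for $x\in N_v$ near $v$, with $\gamma(v)=0$. Its derivative $\dot\gamma$ at $v$ in the direction $w$ satisfies $B_s(\dot\gamma,\cdot)=s\nu$.

The map $x\mapsto(x,\exp(\gamma(x))\eta)$ is a local section of $I$, so it lies in a dominating component. By Step 3, $\eta(\exp(-\gamma(x))w)$ is constant. Differentiating gives
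$$0=\eta(\dot\gamma w)=s^2\,\nu(B_s^{-1}\nu).$$
Divide by $s^2$ and let $s\to0$ to obtain $\nu(B_0^{-1}\nu)=0$. On Hermitian elements, $\nu$ is real and $B_0$ is positive definite. Hence $\nu=0$.

Thus $N_v$ is an $r$-dimensional subspace of minimal vectors, and Lemma 1 proves polarity. The symplectic assertion follows from Theorem B(1). ∎
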